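\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Semiregular groups of automorphisms]{On the order of semiregular groups of automorphisms of cubic vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected cubic vertex-transitive graph on $n$ vertices has a semiregular group of automorphisms of order at least $75^{(1/4-o(1))\sqrt{\log_2 n}}$, and that the constant $1/4$ is best possible. This determines the growth rate in a problem of Cameron \emph{et al.} and disproves the conjecture of Morris, Spiga and Verret that the growth is polynomial.
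\end{abstract}

\maketitle

\section{Introduction}

The \emph{Polycirculant Conjecture}, which goes back to a question of Maru\v{s}i\v{c}~\cite{Mar}, predicted that every finite vertex-transitive graph with at least two vertices has a non-identity semiregular automorphism. Freedman and Lee~\cite{FL} have recently refuted it with graphs of valency $63$. For cubic graphs it is true, by a theorem of Maru\v{s}i\v{c} and Scapellato~\cite{MS}, and the question is how much semiregular symmetry a large graph must have.

This question has been asked for elements and for subgroups. For elements the answer is known. Cameron, Sheehan and Spiga~\cite{CSS} conjectured that the largest order of a semiregular automorphism tends to infinity with the number of vertices. Spiga~\cite{Spi} found infinitely many graphs in which it is $6$, and Barbieri, Grazian and Spiga~\cite{BGS} proved that it is at least $6$ with finitely many exceptions.

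The question for subgroups is~\cite[Problem~6.3]{CGJ}. Here the order does tend to infinity, as was announced by Li~\cite{Li} and proved by Morris, Spiga and Verret~\cite{MSV}. Their proof gives a semiregular subgroup of order $\log\log n$ for a graph on $n$ vertices, while the examples in~\cite{CSS} show that one cannot ask for more than $n^{1/3}$. They conjectured in~\cite[Section~1]{MSV} that the true bound is $n^c$, for some constant $c>0$. We show that the answer is far from both $\log\log n$ and $n^c$.

Throughout, graphs are finite and simple, and logarithms are to the base $2$. For $G\le\Aut(\Gamma)$, let $\sigma(\Gamma,G)$ be the largest order of a subgroup of $G$ which is semiregular on $V\Gamma$, and set $\sigma(\Gamma):=\sigma(\Gamma,\Aut(\Gamma))$. We study
\begin{equation}\label{eq:liminf}
\liminf_{\substack{|V\Gamma|\to\infty\\ \Gamma\text{ connected cubic vertex-transitive}}}\ \frac{\log\sigma(\Gamma)}{\sqrt{\log|V\Gamma|}}.
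\end{equation}

\begin{thm}\label{thm:1}
The limit inferior in~\eqref{eq:liminf} equals
\[\lambda:=\tfrac14\log 75=1.557\ldots\]
The same holds when $\Gamma$ ranges over the connected $4$-valent graphs that are vertex- and edge-transitive.
\end{thm}

Theorem~\ref{thm:1} follows at once from the next two results. We call a pair $(\Gamma,G)$ \emph{admissible} if $\Gamma$ is connected, $G\le\Aut(\Gamma)$ is vertex-transitive, and either $\Gamma$ is cubic, or $\Gamma$ is $4$-valent and $G$ is edge-transitive.

\begin{thm}\label{thm:2}
The following hold for all admissible pairs $(\Gamma,G)$, where $n:=|V\Gamma|$ and $\sigma:=\sigma(\Gamma,G)$.
\begin{enumerate}
\item For each $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$, such that $\log\sigma\ge(\lambda-\varepsilon)\sqrt{\log n}-C$.
\item If $G$ is soluble, then $\sigma\ge(n/4)^{1/3}$.
\item For each $d$ there is $\delta>0$, depending only on $d$, such that $\sigma\ge(n/4)^{\delta}$ whenever no composition factor of $G$ is an alternating group of degree greater than $d$ or a classical group of dimension greater than $d$.
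\end{enumerate}
\end{thm}

\begin{thm}\label{thm:3}
Let $k\ge15$ with $k\equiv3\pmod 6$, and let $m:=2k+1$. There is a connected cubic vertex-transitive graph $\Gamma_k$ with $\log|V\Gamma_k|=4m^2+O(m)$ such that $\Aut(\Gamma_k)$ is almost simple with socle $\Omega^{\pm}_{2m}(4)$, every involution in the socle fixes a vertex, and
\[\sigma(\Gamma_k)\le4\cdot75^{m/2}.\]
There is also a connected $4$-valent arc-transitive graph $\Lambda_k$ with $|V\Gamma_k|/2$ vertices and $\sigma(\Lambda_k)\le\sigma(\Gamma_k)$.
\end{thm}

Thus the conjecture of Morris, Spiga and Verret is false, even for full automorphism groups, but it holds in the absence of large alternating and classical composition factors.

The proof of Theorem~\ref{thm:2} is a quantitative form of the normal quotient argument of~\cite{MSV}. It reduces the problem to subgroups of odd order in simple groups, and it uses the Classification of Finite Simple Groups. Among large simple groups, the symplectic and orthogonal groups over $\F_4$ give the smallest constant, and this is where $75$ comes from. To attain the bound we need a vertex stabilizer that meets every class of involutions in such a group. Our stabilizer is generated by commuting involutions which are shifted by one element and reversed by another. We take this pattern from the graphs for symmetric groups built by Poto\v{c}nik, Spiga and Verret~\cite{PSV1}. No computer calculation is needed.

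\begin{remark}
Let $f(n)$ be the least value of $\sigma(\Gamma)$ over the connected cubic vertex-transitive graphs with at least $n$ vertices. For consecutive allowed values of $k$, the ratio of the numbers $\log|V\Gamma_k|$ tends to $1$. Hence Theorems~\ref{thm:2} and~\ref{thm:3} give $\log f(n)\sim\lambda\sqrt{\log n}$.
\end{remark}

\section{Main ingredients}

\subsection{Normal quotients}
Groups act on the right. A permutation group is \emph{semiregular} if all its point stabilizers are trivial. For $N\unlhd G\le\Aut(\Gamma)$, the vertices of $\Gamma/N$ are the $N$-orbits, and two distinct orbits are adjacent when an edge of $\Gamma$ joins them. Set $\kappa:=2^43^6$.

\begin{lem}\label{lem:quot}
Let $(\Gamma,G)$ be admissible and let $\alpha\in V\Gamma$. Then $G_\alpha$ is a $\{2,3\}$-group. If it is not a $2$-group, then it is primitive on the neighbourhood of $\alpha$ and $|G_\alpha|\le\kappa$. Moreover, each $N\unlhd G$ satisfies one of the following.
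\begin{enumerate}
\item[(a)] $N$ has at most two orbits.
\item[(b)] $\Gamma/N$ is a cycle and $G_\alpha$ is a $2$-group.
\item[(c)] $N$ is semiregular, $(\Gamma/N,G/N)$ is admissible, and the preimage in $G$ of a semiregular subgroup of $G/N$ is semiregular.
\end{enumerate}
\end{lem}
\begin{proof}
By connectedness, every prime dividing $|G_\alpha|$ divides the order of the group $L$ induced by $G_\alpha$ on the neighbourhood. In the $4$-valent case, $L$ is transitive or has two orbits of size $2$. So, in both valencies, $L$ is primitive if $3$ divides $|L|$. Then $|G_\alpha|\le48$ in valency $3$ by Tutte~\cite{Tut}, and $|G_\alpha|\le\kappa$ in valency $4$ by Gardiner~\cite{Gar} (see also~\cite{Pot}).

Suppose that $N$ has at least three orbits, so that $\Gamma/N$ has valency at least $2$. If $G$ is edge-transitive, then no edge lies inside an orbit, and the $N$-orbits cut the neighbourhood of $\alpha$ into parts of equal size. These parts are singletons if $L$ is primitive. Hence either (b) holds or $\Gamma/N$ has the same valency as $\Gamma$. In the latter case, an element that fixes every $N$-orbit and a vertex also fixes the neighbours of that vertex, and so it is the identity. This gives (c).
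\end{proof}

\begin{lem}\label{lem:cycle}
Let $(\Gamma,G)$ be admissible, let $N\unlhd G$ and suppose that $\Gamma/N$ is a cycle of length $r$. Then some $h\in G$ induces a rotation of order $r$ or $r/2$ on $\Gamma/N$ and has the following property: if $y\in\langle h\rangle$ centralizes $N$ and fixes a vertex, then $y=1$.
\end{lem}
\begin{proof}
The group induced by $G$ on the cycle is transitive, so its rotation subgroup has order $r$ or $r/2$. In the second case it has two orbits on edges, and hence $\Gamma$ is cubic. Let $h$ induce a generator of the rotation subgroup. An element $y$ as in the statement centralizes $N\langle h\rangle$, so it fixes an orbit of $N\langle h\rangle$ pointwise. If the rotation has order $r$, then $y=1$.

Otherwise $y$ fixes every second $N$-orbit pointwise, and every $N$-orbit setwise. Let $\beta$ lie in one of the remaining orbits. As $\Gamma$ is cubic, one of the two orbits adjacent to $\beta^N$ contains exactly one neighbour $\gamma$ of $\beta$. The $N$-orbits have equal size, so $\beta$ is the only neighbour of $\gamma$ in $\beta^N$. Since $y$ fixes $\gamma$, it fixes $\beta$.
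\end{proof}

\subsection{Large subgroups of simple groups}
We refer to~\cite{KL} for standard facts on simple groups.

\begin{lem}\label{lem:simple}
Let $T$ be a non-abelian finite simple group.
\begin{enumerate}
\item For each $d$ there is $\delta>0$ such that, unless $T$ is alternating of degree greater than $d$ or classical of dimension greater than $d$, it has a $\{2,3\}'$-subgroup of order at least $|T|^\delta$.
\item As $|T|\to\infty$, the group $T$ has a subgroup $R$ of odd order with \[\log|R|\ge(\lambda-o(1))\sqrt{\log|T|}.\]
\item Let $\mathcal K$ be a union of at most $\kappa$ classes, under $\Aut(T)$, of elements of order $2$ or $3$. Then $T$ has a subgroup $R$ disjoint from $\mathcal K$, where $\log|R|/\sqrt{\log|T|}\to\infty$ as $|T|\to\infty$, uniformly in $\mathcal K$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Burnside's theorem, a prime $p\ge5$ divides $|T|$, so we may ignore finitely many groups. Thus $T$ is of Lie type and of bounded rank over a field $\F_q$ of characteristic $p$, and $|T|\le q^{O(1)}$. If $p\ge5$, take a Sylow $p$-subgroup. If $p\le3$, then $T$ is a Suzuki group or contains $\mathrm{SL}_2(q)$ or $\mathrm{PSL}_2(q)$. In each case $T$ has a cyclic $\{2,3\}'$-subgroup of order at least $(q-1)/2$.

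By (1), it suffices to prove (2) and (3) along sequences of alternating or classical groups whose degree or dimension $d$ tends to infinity. In an alternating group, $\log|T|\le d\log d$ and a Sylow $5$-subgroup has order at least $5^{\lfloor d/5\rfloor}$. This proves both parts.

Let $T$ be classical over $\F_q$, of characteristic $p$, so that $\log|T|\le d^2\log q$. The \emph{rank} of an element of order $p$ is the rank of $y-1$ on the natural module, where $y$ is its unipotent lift. For $d>8$ it is invariant under $\Aut(T)$. The elements of order $p$ in $\mathcal K$ have at most $\kappa$ different ranks, and these have at most $\kappa\log d$ prime divisors in total. So, for large $d$, some prime $e\le\sqrt d$ divides none of them.

Put $t:=\lfloor d/2\rfloor-1$. The classical group contains $\mathrm{SL}_t(q)$, acting on the natural module as the sum of its own natural module, possibly the dual of this, and a trivial module (with scalars extended in the unitary case). Let $R$ be a Sylow $p$-subgroup of $\mathrm{SL}_{\lfloor t/e\rfloor}(q^e)\le\mathrm{SL}_t(q)$. Then $R$ embeds in $T$, and all ranks in $R$ are divisible by $e$. Hence $R\cap\mathcal K=\emptyset$. Also $\log|R|$ is at least a positive constant times $d^{3/2}\log q$. This proves (3), and it proves (2) for odd $p$.

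It remains to prove (2) when $q=2^f$. Put $\theta:=\frac12\log3$, and let $P_t$ be a Sylow $3$-subgroup of $\Sym(t)$, so that $\log|P_t|=(\theta-o(1))t$. The table lists an imprimitive subgroup of odd order in the isometry group (in $\mathrm{GL}_d(q)$ for the last row). Passing from that group to $T$ divides the order of the subgroup by at most $(q+1)^2$. We have $\log|T|\le(\frac12+o(1))d^2f$ in the first row and $\log|T|\le d^2f$ in the others. So the resulting subgroup $R\le T$ has $\log|R|/\sqrt{\log|T|}$ at least $1-o(1)$ times the entry in the last column, uniformly in $f$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{symplectic, orthogonal}&C_{q+1}\wr P_{d/2-1}&(\log(q+1)+\theta)/\sqrt{2f}\\
\text{unitary}&C_{q+1}\wr P_d&(\log(q+1)+\theta)/\sqrt f\\
\text{linear}&(C_{q^3-1}\rtimes C_3)\wr P_{\lfloor d/3\rfloor}&(\log(3(q^3-1))+\theta)/(3\sqrt f)
\end{array}
\]
The first entry equals $1.68\ldots$, $\lambda$ and $1.61\ldots$ for $f=1,2,3$. For $f\ge4$ it is at least $(f+\theta)/\sqrt{2f}>1.69$. The other two entries are at least $(f+0.72)/\sqrt f\ge2\sqrt{0.72}>1.69$.
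\end{proof}

\subsection{Subgroups of odd order in $\mathrm{Sp}_{2m}(4)$}
The next lemma shows that the constant in Lemma~\ref{lem:simple}(2) is sharp. We use the standard method for bounding soluble linear groups, see~\cite{MW}, and Dixon's theorem~\cite{Dix} that a subgroup of odd order in $\Sym(t)$ has order at most $3^{(t-1)/2}$.

\begin{lem}\label{lem:odd}
A subgroup $R$ of odd order in $\mathrm{Sp}_{2m}(4)$ has order at most $75^{m/2}$.
\end{lem}
\begin{proof}
Put $\gamma:=\sqrt{75}=5\sqrt3$. For a non-trivial irreducible $\F_4R$-module $W$, let $w(W):=\frac12\dim W$ if $W$ is self-dual, and $w(W):=\dim W$ otherwise. We claim that, for every group $R$ of odd order,
\begin{equation}\label{eq:claim}
|R:\mathbf C_R(W)|\le\gamma^{w(W)}/\sqrt3.
\end{equation}
This implies the lemma. Indeed, the natural module is completely reducible and self-dual. Choose one member from each set $\{W,W^*\}$ of non-trivial constituents. Then $R$ is faithful on the sum of the chosen modules, and their weights add up to at most $m$.

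We prove~\eqref{eq:claim} by induction on $\dim W$, assuming that $R$ is faithful on $W$. Suppose that a normal subgroup of $R$ has $t>1$ homogeneous components on $W$. Let $W_1$ be one of them and let $R_1$ be its stabilizer. Then $W_1$ is a non-trivial irreducible $R_1$-module, and $W$ is induced from it. If $W_1$ is self-dual, so is $W$. Conversely, if $W$ is self-dual, then duality permutes the $t$ components and commutes with the transitive action of $R$. As $t$ is odd, it fixes each of them, and so $W_1$ is self-dual. Thus $w(W)=t\,w(W_1)$, and
\[|R|\le\bigl(\gamma^{w(W_1)}/\sqrt3\bigr)^t\,3^{(t-1)/2}=\gamma^{w(W)}/\sqrt3.\]

Now suppose that every normal subgroup is homogeneous on $W$. Then all abelian normal subgroups of $R$ are cyclic, and $R$ is soluble by the Feit--Thompson theorem. Let $F$ be the Fitting subgroup, let $Z:=\mathbf Z(F)$ and let $A:=\mathbf C_R(Z)$. We use the following standard structure, see~\cite[Chapter~I]{MW}. The Sylow $p$-subgroup of $F/Z$ is a symplectic space over $\F_p$ of order $e_p^2$, where $e_p=p^{n_p}$, and $A/F$ embeds in $\prod_p\mathrm{Sp}_{2n_p}(p)$. The cyclic group $Z\ne1$ spans a field of degree $a$, say, over $\F_4$, and $R/A$ embeds in its Galois group. Finally, $\dim W\ge ae$, where $e:=\prod_pe_p$.

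If $W$ is not self-dual, put $a_0:=a$. If $W$ is self-dual, then a generator of $Z$ and its inverse have the same minimal polynomial. So a Galois automorphism inverts $Z$, and $a$ is even; put $a_0:=a/2$. In both cases, as $|R|$ is odd,
\[|Z|\le4^{a_0}+1,\qquad|R:A|\le a_0,\qquad w(W)\ge a_0e.\]
We have $a_0(4^{a_0}+1)\le\gamma^{a_0}/\sqrt3$. Indeed, equality holds for $a_0=1$, and increasing $a_0$ by one multiplies the left side by at most $8<\gamma$.

Next, $e_p^2$ times the odd part of $|\mathrm{Sp}_{2n_p}(p)|$ is at most $\gamma^{e_p-1}$. For $e_p=3$ this says that $27\le75$. For $e_p\ge5$ the quantity is at most $e_p^{2n_p+3}$. Here we use $5^5\le75^2$, $7^5\le75^3$, and the inequality $x^{2\log_3x+3}\le\gamma^{x-1}$ for $x\ge9$. Since $\sum_p(e_p-1)\le e-1$, we obtain
\[|R|\le\gamma^{a_0+e-1}/\sqrt3\le\gamma^{a_0e}/\sqrt3\le\gamma^{w(W)}/\sqrt3.\qedhere\]
\end{proof}

\subsection{Orthogonal groups}\label{sec:orth}
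Let $V$ be a space of dimension $2m\ge10$ over $\F_4$, with a quadratic form $Q$ whose polar form $(\,,\,)$ is non-degenerate. The simple group $\Omega(V)$ has index $2$ in $\mathrm O(V)$, and it consists of the isometries $x$ for which $x-1$ has even rank. For a singular vector $u\ne0$ and $y\in u^\perp$, define $E(u,y)\in\Omega(V)$ by
\[vE(u,y):=v+(v,u)y+(v,y)u+Q(y)(v,u)u.\]
Then $E(u,y)E(u,y')=E(u,y+y')$ and $E(u,y)^h=E(uh,yh)$ for $h\in\mathrm O(V)$. For $\mu\in\F_4$ we have $E(u,\mu u)=1$, and $E(u,\mu y)=E(y,\mu u)$ if $y\neq0$ is singular. We also use the following facts.
\begin{enumerate}
\item[(O1)] If $u,u'$ are singular and $(u,u')\ne0$, then the groups $E(u,u^\perp)$ and $E(u',u'^\perp)$ generate $\Omega(V)$. They are the unipotent radicals of two opposite parabolic subgroups.
\item[(O2)] For an involution $x\in\mathrm O(V)$, the rank of $x-1$ is at most $m$. The $\mathrm O(V)$-class of an involution $x\in\Omega(V)$ is determined by this rank and by whether $(v,vx)=0$ for all $v\in V$; see~\cite[Section~8]{AS}.
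\item[(O3)] We have $|\Out(\Omega(V))|=4$, and every proper subgroup of $\Omega(V)$ has index greater than $4^{2m-2}$; see~\cite[Sections~5.1 and~5.2]{KL}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:2}}

We work under the following assumptions.

\begin{hyp}\label{hyp}
The pair $(\Gamma,G)$ is admissible, $n:=|V\Gamma|$, $\sigma:=\sigma(\Gamma,G)$ and $\alpha\in V\Gamma$. The subgroup $M$ is maximal among the semiregular normal subgroups of $G$. In particular, $|M|\le\sigma$.
\end{hyp}

The inequality $n\le4\sigma^3$ implies all three parts of the theorem, so we are done whenever we obtain it.

Suppose that $M$ satisfies Lemma~\ref{lem:quot}(c). Let $\bar n$ and $\bar\sigma$ be the parameters of $(\Gamma/M,G/M)$. Then $n=|M|\bar n$ and $\sigma\ge|M|\bar\sigma$, and $G/M$ has no non-identity semiregular normal subgroup. Parts (2) and (3) for the quotient imply the same parts for $(\Gamma,G)$, where we take $\delta\le1/3$. The same is true of part (1), after increasing $C$ by $1$, because
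\[\sqrt{\log n}\le\sqrt{\log|M|}+\sqrt{\log\bar n}\qquad\text{and}\qquad\log|M|\ge\lambda\sqrt{\log|M|}-1.\]
Hence it suffices to consider three cases:
\begin{itemize}
\item $M$ has at most two orbits or $\Gamma/M$ is a cycle;
\item $M=1$ and $G$ has an abelian minimal normal subgroup;
\item $M=1$ and $G$ has no abelian minimal normal subgroup.
\end{itemize}

\subsection{$M$ has at most two orbits or $\Gamma/M$ is a cycle}
If $M$ has at most two orbits, then $n\le2\sigma$. Suppose that $\Gamma/M$ is a cycle of length $r$, and take $h$ from Lemma~\ref{lem:cycle}. By a theorem of Horo\v{s}evski\u{\i}~\cite{Hor}, an automorphism of a finite group has order at most the order of the group. So $h^t$ centralizes $M$, for some $t$ with $1\le t\le|M|$. By Lemma~\ref{lem:cycle}, $\langle h^t\rangle$ is semiregular, and its order is at least $r/(2|M|)$. Therefore
\[n=r|M|\le2\sigma|M|^2\le2\sigma^3.\]

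\subsection{$M=1$ and $G$ has an abelian minimal normal subgroup}
Let $N$ be such a subgroup and let $r$ be its number of orbits. Then $N$ is elementary abelian and not semiregular. Vertices in the same $N$-orbit have the same stabilizer in $N$, so there are at most $r$ subgroups $N_\beta$ with $\beta\in V\Gamma$. Let $R$ be a maximal semiregular subgroup of $N$. If some $y\in N$ lay outside all the subgroups $RN_\beta$, then $\langle R,y\rangle$ would be semiregular and larger than $R$. Hence $|N|\le r|R||N_\alpha|$, and
\[n=r|N:N_\alpha|\le r^2\sigma.\]
If $r\le2$, we are done. Otherwise, by Lemma~\ref{lem:quot}, $\Gamma/N$ is a cycle and $G_\alpha$ is a $2$-group. As $N_\alpha\ne1$, the group $N$ is a $2$-group too. So the kernel $K=NK_\alpha$ of the action on $\Gamma/N$ is a normal $2$-subgroup of $G$, and it centralizes the minimal normal subgroup $N$.

Take $h$ from Lemma~\ref{lem:cycle}. An element of $\langle h\rangle$ that fixes a vertex induces the trivial rotation. It lies in $K$, so it centralizes $N$ and is the identity. Thus $\langle h\rangle$ is semiregular, $r\le2\sigma$ and $n\le4\sigma^3$.

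These two cases prove part (2) of the theorem.

\subsection{$M=1$ and $G$ has no abelian minimal normal subgroup}
Let $N=T_1\times\cdots\times T_\ell$ be a minimal normal subgroup, with each $T_i$ isomorphic to the non-abelian simple group $T$. Let $r$ be the number of $N$-orbits and let $K=NK_\alpha$ be the kernel of the action on them. As $N$ is not semiregular, either $r\le2$ or $\Gamma/N$ is a cycle. In both cases $G/K$ is soluble and has an element of order at least $r/2$. Also $K/N$ is soluble, being a $\{2,3\}$-group. Hence $N$ is the only minimal normal subgroup of $G$, and $G/N$ embeds in $\Out(T)\wr\Sym(\ell)$.

Elements of this wreath product have order at most $2^{\ell-1}|\Out(T)|$. Therefore $n\le r|N|\le2^\ell|\Out(T)||T|^\ell$. By the Classification, $|\Out(T)|\le|T|$ and $|\Out(T)|=O(\log|T|)$. So
\begin{equation}\label{eq:n}
n\le|T|^{3\ell},\qquad\text{and}\qquad\log n\le(1+o(1))\,\ell\log|T|\quad\text{as }|T|\to\infty.
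\end{equation}

If $R\le T$ has order coprime to $|G_\alpha|$, then $R^\ell\le N$ is semiregular. With Lemma~\ref{lem:simple}(1) and~\eqref{eq:n}, this proves part (3). It also proves part (1) when $|T|$ is bounded. So we may let $|T|$ tend to infinity.

Suppose that $G_\alpha$ is a $2$-group. By Lemma~\ref{lem:simple}(2) and~\eqref{eq:n},
\[\log\sigma\ge\ell(\lambda-o(1))\sqrt{\log|T|}\ge(\lambda-o(1))\sqrt{\log n}.\]

Suppose that $G_\alpha$ is not a $2$-group. By Lemma~\ref{lem:quot}, $r\le2$ and $|G_\alpha|\le\kappa$. Hence $\ell\le|G:N|\le2\kappa$ and $\log n\le6\kappa\log|T|$. An element of prime order in $T_1$ that fixes a vertex has order $2$ or $3$ and is $G$-conjugate to an element of $G_\alpha$. Two non-identity elements of $T_1$ that are conjugate in $G$ are conjugate under $\Aut(T_1)$. So these elements lie in at most $\kappa$ classes under $\Aut(T_1)$. Lemma~\ref{lem:simple}(3) now gives a semiregular subgroup $R\le T_1$ with $\log|R|/\sqrt{\log n}\to\infty$. This proves part (1).\qed

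\section{Proof of Theorem~\ref{thm:3}}

Fix $k$ and $m=2k+1$ as in the theorem, and let $\omega$ generate $\F_4^\times$. Let $V$ have basis $u_j$ over $\F_4$, with indices modulo $2m=4k+2$. The set $D:=\{2k,2k+1,2k+2\}$ satisfies $D=-D$, so we may define a quadratic form by
\[Q(u_j)=0,\qquad(u_i,u_j)=\begin{cases}1&\text{if }j-i\in D,\\0&\text{otherwise.}\end{cases}\]
In particular, $u_i$ and $u_j$ are orthogonal when $|i-j|<2k$. The Gram matrix is the circulant matrix of the polynomial $X^{2k}(1+X+X^2)$. As $3\nmid2m$, this is coprime to $X^{2m}-1$, and the form is non-degenerate.

Put $G:=\mathrm O(V)$ and $S:=\Omega(V)$. Define elements of $G$ by
\[u_ja:=u_{2k-j},\qquad u_jb:=u_{2k-1-j},\qquad g:=ba,\qquad x_j:=E(u_j,\omega u_{j+k}).\]
Then $a$, $b$ and the $x_j$ are involutions, $u_jg=u_{j+1}$, and
\begin{equation}\label{eq:x}
v(x_j-1)=\omega(v,u_j)u_{j+k}+\omega(v,u_{j+k})u_j.
\end{equation}
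Moreover,
\begin{equation}\label{eq:conj}
x_j^g=x_{j+1},\qquad x_j^a=x_{k-j},\qquad x_j^b=x_{k-1-j}.
\end{equation}
Our vertex stabilizer will be $H:=\langle x_0,x_1,\ldots,x_k\rangle$.

\subsection{The vertex stabilizer}

\begin{lem}\label{lem:H}
The group $H$ is elementary abelian of order $2^{k+1}$ and does not contain $x_{-1}$. Every involution of $S$ is $G$-conjugate to an element of $H$.
\end{lem}
\begin{proof}
The vectors $u_0,\ldots,u_{2k}$ are pairwise orthogonal, except that $(u_0,u_{2k})=1$. The involutions $x_0=E(u_k,\omega u_0)$ and $x_k=E(u_k,\omega u_{2k})$ commute, and
\[x_0x_k=E(u_k,\omega(u_0+u_{2k})).\]
For $0<j<k$, the plane $\langle u_j,u_{j+k}\rangle$ is orthogonal to all of $u_0,\ldots,u_{2k}$. Hence $H$ is elementary abelian. Moreover, if $z\in\langle x_0,x_k\rangle$, $J\subseteq\{1,\ldots,k-1\}$ and $x:=z\prod_{j\in J}x_j$, then
\[x-1=(z-1)+\sum_{j\in J}(x_j-1).\]
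The summands involve disjoint sets of basis vectors. So $x-1$ has rank $2|J|+2$ if $z\ne1$, and rank $2|J|$ if $z=1$. This gives $|H|=2^{k+1}$. The image of $x-1$ lies in $\langle u_0,\ldots,u_{2k}\rangle$, so $x\ne x_{-1}$.

If $z=x_0$, then $(v,vx)=0$ for all $v$. If $z=x_0x_k$, then $(v,vx)=\omega^2(v,u_k)^2$, which is not identically zero. Thus $H$ contains involutions of both kinds in (O2), of each of the ranks $2,4,\ldots,2k$. As $m=2k+1$, these are all the ranks of involutions in $S$.
\end{proof}

\begin{lem}\label{lem:gen}
We have $G=\langle H,a,b\rangle$.
\end{lem}
\begin{proof}
Let $X$ be generated by all the $x_j$. By~\eqref{eq:conj}, $X\le\langle H,a,b\rangle$. Also $b\notin S$, since $b-1$ has rank $2k+1$. So it suffices to show that $X=S$. Put
\[Y:=\{y\in u_0^\perp\mid E(u_0,y)\in X\}.\]
This is an additive group containing $\F_4u_0$ and $\omega u_k$. If $h\in X$ fixes $u_0$, then $Y(h-1)\subseteq Y$. The isometry $\iota\colon u_j\mapsto u_{-j}$ normalizes $X$ and fixes $u_0$, so $Y\iota=Y$. We claim that $Y=u_0^\perp$.

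Let $1\le j\le k-1$. Both $x_{j-2k}$ and $x_j$ fix $u_0$. For $i\in\{j,j+1\}$, equation~\eqref{eq:x} gives
\[u_i(x_{j-2k}-1)(x_j-1)=\omega u_{j-k}(x_j-1)=\omega^2u_j.\]
Starting from $\omega u_k$ and using $i=j+1$, we find in $Y$ a non-zero multiple of each of $u_{k-1},\ldots,u_1$. Using $i=j$, we obtain all their multiples, because $\omega^2$ generates $\F_4^\times$. Put
\[Z_i:=\langle u_{i-k+1},\ldots,u_{i+k-1}\rangle,\]
a totally singular subspace. Applying $\iota$, we see that $Z_0\subseteq Y$. Conjugating by $g^i$ then shows that $E(u_i,y)\in X$ for all $i$ and all $y\in Z_i$.

If $i\notin D$ and $y\in Z_i\cap u_0^\perp$, then $E(u_i,y)$ fixes $u_0$. We use this twice. First, for $y\in\F_4u_{3k-1}$,
\[u_{k-4}\bigl(E(u_{3k-2},y)-1\bigr)=y,\]
and hence $\F_4u_{3k-1}\subseteq Y$. Second, for $y\in Z_{3k-1}\cap u_0^\perp$,
\[u_{k-1}\bigl(E(u_{3k-1},y)-1\bigr)=y+(u_{k-1},y)u_{3k-1},\]
and hence $y\in Y$. So $Y$ contains $\langle u_{2k},\ldots,u_{4k-2}\rangle\cap u_0^\perp$, its image $\langle u_4,\ldots,u_{2k+2}\rangle\cap u_0^\perp$ under $\iota$, and $Z_0$. These subspaces span $u_0^\perp$, which proves the claim.

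Thus $X$ contains $E(u_0,u_0^\perp)$ and its conjugate $E(u_{2k},u_{2k}^\perp)$ by $g^{2k}$. By (O1), $X=S$.
\end{proof}

\subsection{The graph}
Let $\Gamma=\Gamma_k$ have as vertices the right cosets of $H$ in $G$, with $Hy$ adjacent to $Hz$ when $zy^{-1}\in Ha\cup HbH$. By~\eqref{eq:conj} and Lemma~\ref{lem:H}, the involution $a$ normalizes $H$ but does not lie in it, and $H\cap H^b=\langle x_0,\ldots,x_{k-1}\rangle$ has index $2$ in $H$. So $\Gamma$ is a cubic graph, and the neighbours of $H$ are $Ha$, $Hb$ and $Hbx_k$. It is connected by Lemma~\ref{lem:gen}. The almost simple group $G$ acts faithfully and transitively on its vertices, and
\[\log|V\Gamma|=\log|G|-(k+1)=4m^2+O(m).\]
By Lemma~\ref{lem:H}, every involution of $S$ fixes a vertex.

For a vertex $\beta$, let $\beta'$ be the unique neighbour fixed by $G_\beta$, so that $(Hy)'=Hay$. Write $\beta\to\gamma$ if $\gamma$ is a neighbour of $\beta'$ other than $\beta$. This defines a digraph in which all in- and out-valencies are $2$. The vertices $\alpha_i:=Hg^i$ satisfy $\alpha_i\to\alpha_{i+1}$, and
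\[G_{\alpha_i}=\langle x_i,\ldots,x_{i+k}\rangle.\]
The next lemma is a version of Tutte's argument for $s$-arcs~\cite{Tut}.

\begin{lem}\label{lem:walk}
Let $G\le B\le\Aut(\Gamma)$. Then $|B_{\alpha_0}|=2^s$ with $s\le4k+1$. For $0\le j\le s$, the pointwise stabilizer $B_j$ of $\alpha_0,\ldots,\alpha_j$ in $B$ has order $2^{s-j}$.
\end{lem}
\begin{proof}
As $2^{k+1}>\kappa$, Lemma~\ref{lem:quot} shows that the vertex stabilizers in $B$ are $2$-groups. So $B_\beta$ fixes a neighbour of $\beta$, which must be $\beta'$. Hence $B$ preserves the digraph, and $|B_j:B_{j+1}|\le2$.

Let $s$ be least with $B_s=B_{s+1}$. Then $B$ is transitive on the directed walks of length $s$, and the stabilizer of such a walk fixes both its continuations. So $B_s$ fixes pointwise the set $\Sigma$ of vertices reachable from $\alpha_s$. No arc leaves $\Sigma$. As in- and out-valencies agree, no arc enters it. For $\beta\in\Sigma$, the neighbours of $\beta'$ in $\Gamma$ are $\beta$ and the vertices $\gamma$ with $\beta\to\gamma$. The neighbours of $\beta$ are $\beta'$ and the vertices $\gamma'$ with $\gamma\to\beta$. By connectedness, $V\Gamma=\Sigma\cup\Sigma'$, and so $B_s=1$. This gives the orders in the statement.

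Finally, $B_{s-1}$ moves $\alpha_s$, so $\alpha_s\notin\{\alpha_0,\ldots,\alpha_{s-1}\}$. Since $g^{4k+2}=1$, it follows that $s\le4k+1$.
\end{proof}

\subsection{The full automorphism group}

\begin{lem}\label{lem:aut}
The group $A:=\Aut(\Gamma)$ is almost simple with socle $S$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:walk}, $|A:G|$ is a power of $2$ not exceeding $2^{3k}$. By (O3), $S$ acts trivially on the cosets of $G$ in $A$. So the core of $G$ in $A$ is $S$ or $G$, and $S\unlhd A$. It remains to show that $C:=\mathbf C_A(S)$ is trivial.

Suppose not. As $C\cap G=1$, the order of $C$ divides $|A:G|$, and $C$ is a $2$-group. The group $G$ acts on $C$ through $G/S$, which has order $2$. So $G$ centralizes an involution $z\in C$.

Apply Lemma~\ref{lem:walk} to $G$, for which $s=k+1$, and to $G\times\langle z\rangle$, for which $s=k+2$. We obtain an involution $c\in(G\times\langle z\rangle)\setminus G$ which fixes $\alpha_0,\ldots,\alpha_{k+1}$ and moves $\alpha_{k+2}$. Write $c=yz$, where $y\in G$ and $y^2=1$. The conjugate $c^g$ fixes $\alpha_1,\ldots,\alpha_{k+2}$. Hence $y^gy=c^gc$ is a non-identity element of $G$ fixing $\alpha_1,\ldots,\alpha_{k+1}$. By Lemma~\ref{lem:walk} there is only one such element, namely $x_{k+1}$. Therefore $ygy=gx_{k+1}$. By~\eqref{eq:conj}, $g$ is then conjugate in $G$ to $gx_0$.

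We compare the traces of their $k$th powers. The trace of $g^k$ is $0$. On the other hand,
\[u_jgx_0=u_{j+1}+\omega(u_{j+1},u_0)u_k+\omega(u_{j+1},u_k)u_0.\]
So the non-zero entries of the matrix of $gx_0$ correspond to the following steps:
\begin{itemize}
\item from $j$ to $j+1$, with weight $1$;
\item from $2k-1$, $2k$ and $2k+1$ to $k$, with weight $\omega$;
\item from $3k-1$, $3k$ and $3k+1$ to $0$, with weight $\omega$.
\end{itemize}
The only cycle of length at most $k$ formed by these steps is $(k,k+1,\ldots,2k-1)$. It has length $k$ and weight $\omega$. Hence the trace of $(gx_0)^k$ is $k\omega$, which is non-zero because $k$ is odd. This is a contradiction.
\end{proof}

\subsection{Semiregular subgroups}
Let $R\le\Aut(\Gamma_k)$ be semiregular. Every involution of $S$ fixes a vertex, so $R\cap S$ has odd order. As $S\le\mathrm{Sp}_{2m}(4)$, Lemma~\ref{lem:odd} gives $|R\cap S|\le75^{m/2}$. By Lemma~\ref{lem:aut} and (O3), $|R:R\cap S|\le4$. Therefore $\sigma(\Gamma_k)\le4\cdot75^{m/2}$.

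Finally, let $\Lambda=\Lambda_k$ be obtained from $\Gamma_k$ by contracting all the edges $\{\beta,\beta'\}$. Since $G$ is insoluble, $\Gamma_k$ is not a circular or M\"obius ladder. So, by~\cite[Lemma~9 and Theorem~10]{PSV2}, $\Lambda$ is a connected $4$-valent graph on which $G$ acts faithfully and arc-transitively. The four edges at the vertex $\{\beta,\beta'\}$ form two pairs, one coming from $\beta$ and one from $\beta'$, and $G$ preserves these pairings.

A vertex stabilizer in $G$ now has order $2^{k+2}$. It is not regular on the neighbourhood, since otherwise connectedness would force it to have order $4$. So it induces the dihedral group of order $8$. By Lemma~\ref{lem:quot}, a vertex stabilizer in $\Aut(\Lambda)$ is a $2$-group, and hence it induces the same group. Thus $\Aut(\Lambda)$ preserves the pairings and acts faithfully on $\Gamma_k$. A subgroup that is semiregular on $V\Lambda$ is semiregular on $V\Gamma_k$. Therefore $\sigma(\Lambda_k)\le\sigma(\Gamma_k)$.\qed

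\end{document}
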